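\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of tree universality in graphs\\ without large bipartite holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han, Hu, Ping, Wang, Wang and Yang proved that a large $n$-vertex graph with minimum degree at least $\varepsilon n$, in which any two disjoint sets of $\alpha n$ vertices are joined by an edge, contains every spanning tree of maximum degree at most $\Delta$, provided that $\alpha$ is small in terms of $\varepsilon$ and $\Delta$. We give a short elementary proof, which treats all trees in the same way and shows that $\alpha$ can be taken polynomial in $\varepsilon/\Delta$.
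\end{abstract}

\section{Introduction}

Many results in extremal graph theory derive a spanning subgraph from a bound on the minimum degree. By Dirac's theorem \cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices. By a theorem of Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS}, minimum degree $(1/2+o(1))n$ forces all spanning trees of bounded degree.

The examples showing that such bounds are tight are highly structured, and smaller degrees often suffice once these examples are excluded. For clique factors it helps to forbid large independent sets, as shown by Balogh, Molla and Sharifzadeh \cite{BMS} and by Knierim and Su \cite{KS}. For connected subgraphs one must also exclude two disjoint cliques. McDiarmid and Yolov \cite{MY} introduced bipartite holes for this purpose in their work on Hamilton cycles. We measure holes as Nenadov and Pehova \cite{NP} do.

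\begin{definition}
A \emph{bipartite hole of size $s$} in a graph $G$ is a pair of disjoint sets of $s$ vertices each, with no edge between them. The \emph{bipartite independence number} $\alpha^*(G)$ is the largest size of a bipartite hole in $G$.
\end{definition}

Write $\mathcal T(n,\Delta)$ for the set of $n$-vertex trees whose degrees are at most $\Delta$, and call a graph \emph{$\mathcal T(n,\Delta)$-universal} if it contains a copy of each of them. Han, Hu, Ping, Wang, Wang and Yang proved the following.

\begin{theorem}[\cite{HHPWWY}]\label{thm:old}
Given $\varepsilon>0$ and $\Delta\in\mathbb N$, there are $\alpha>0$ and $n_0$ such that any graph $G$ on $n\ge n_0$ vertices with $\delta(G)\ge\varepsilon n$ and $\alpha^*(G)<\alpha n$ is $\mathcal T(n,\Delta)$-universal.
\end{theorem}

Theorem \ref{thm:old} implies the results on bounded-degree spanning trees in randomly perturbed graphs of Krivelevich, Kwan and Sudakov \cite{KKS} and of B\"ottcher, Han, Kohayakawa, Montgomery, Parczyk and Person \cite{BHKMPP}. Its proof in \cite{HHPWWY} distinguishes trees with many pendant stars from trees with many caterpillars. Both cases use a form of Haxell's theorem \cite{Haxell} on almost spanning trees and a star-matching lemma. The second also needs a theorem on transversal cycle factors, which rests on the regularity lemma, lattice-based absorption and Montgomery's templates \cite{Montgomery}. The extension to hypertrees by Han, Im, Kim and Yang \cite{HIKY} and the more general cycle-factor theorem of He, Nie and Yang \cite{HNY} also use regularity and absorption. Chen and Zhang \cite{CZ} recently proved universality for regular graphs with a large spectral gap, a hypothesis that the graphs in Theorem \ref{thm:old} need not satisfy.

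We prove Theorem \ref{thm:old} with none of these tools and with no classification of trees. The only result we quote is Chernoff's inequality. The argument gives the following explicit statement, in which $\varepsilon$ and $\Delta$ may depend on $n$.

\begin{theorem}\label{thm:main}
Let $0<\varepsilon\le1$, let $\Delta\ge2$ be an integer and put $\alpha=10^{-13}\varepsilon^{32}\Delta^{-16}$. For every $n$, any $n$-vertex graph $G$ with $\delta(G)\ge\varepsilon n$ and $\alpha^*(G)<\alpha n$ is $\mathcal T(n,\Delta)$-universal.
\end{theorem}

The closest earlier argument is that of \cite{BHKMPP}, which develops a swapping trick of B\"ottcher, Montgomery, Parczyk and Person \cite{BMPP}. There a small subtree is embedded at random so that, for \emph{every} pair of vertices $u,v$, many of its vertices lie at a neighbor of $u$ and could be moved to $v$. We take this idea from them, and Lemma \ref{lem:absorb} adapts their construction. Their count uses an auxiliary sparse graph with controlled degrees and edge distribution, which we are not given. We therefore ask for the property only when $u$ and $v$ are joined by many walks of length three. The new point is that these pairs suffice if we embed a subtree of bounded size at each step, rather than a single leaf. The same step embeds all the rest of the tree, so no almost spanning embedding is needed.

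\section{Proof strategy and Preliminaries}

\subsection{Notation}

We write $v(F)$ for the number of vertices of a graph $F$, and $N_F(x)$ and $d_F(x)$ for the neighborhood and degree of a vertex $x$. Neighborhoods without a subscript are taken in $G$. An \emph{embedding} of $F$ is an injection $V(F)\to V(G)$ that sends edges to edges. A vertex of $G$ is \emph{unused} if it is outside the image of the map under construction. Let $[k]=\{1,\dots,k\}$.

Throughout, $\varepsilon,\Delta,\alpha$ and $G$ are as in Theorem \ref{thm:main}. We may assume that $G$ is not complete, so that $1\le\alpha^*(G)<\alpha n$. Set
\[
\eta=\frac{\varepsilon^4}{8},\qquad \gamma=\frac{\eta^4}{200\Delta^7},\qquad K=\Big\lceil\frac2\gamma\Big\rceil,\qquad m=\alpha^*(G)+1 .
\]
Any two disjoint sets of at least $m$ vertices are joined by an edge. We have $\alpha\le\gamma^2/(12\Delta^2)$, $K\le3/\gamma$, $m<2\alpha n$ and $n>1/\alpha$, and hence
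\begin{equation}\label{eq:const}
\Delta^2Km\le\frac{\gamma n}{2},\qquad \gamma\le\frac{\varepsilon^3}{100},\qquad \gamma n\ge4\sqrt n,\qquad n>10^{13}.
\end{equation}
A reader interested only in Theorem \ref{thm:old} may think of $1/n\ll\alpha\ll1/K\ll\gamma\ll\eta,1/\Delta$.

\subsection{Bipartite Holes and Trees}

We begin with a standard way of cutting a tree into pieces.

\begin{lemma}\label{lem:cut}
Every $T\in\mathcal T(n,\Delta)$ has vertex-disjoint subtrees $T_0,P_1,\dots,P_q$ covering $V(T)$ such that $\varepsilon n/5\le v(T_0)\le\varepsilon n/4$ and, for each $i\in[q]$, we have $K\le v(P_i)\le\Delta K$ and exactly one edge of $T$ joins $P_i$ to $T_0\cup P_1\cup\dots\cup P_{i-1}$.
\end{lemma}

\begin{proof}
Root $T$ anywhere. While more than $\varepsilon n/4$ vertices remain, take a deepest vertex with at least $K$ remaining descendants, counting itself, and delete these descendants. This deletes a subtree with at most $1+\Delta(K-1)\le\Delta K$ vertices. Since $\Delta K\le\varepsilon n/20$ by \eqref{eq:const}, the final tree $T_0$ has the required size. List the deleted subtrees in reverse order of deletion.
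\end{proof}

The next lemma embeds a tree with each vertex in a prescribed set. It extends the proposition on transversal paths in \cite{HHPWWY} to trees.

\begin{lemma}\label{lem:list}
Let $P$ be a tree, and let $A_y$, $y\in V(P)$, be pairwise disjoint subsets of $V(G)$ with $|A_y|>d_P(y)\,\alpha^*(G)$. Then $P$ has an embedding that sends each $y$ into $A_y$.
\end{lemma}

\begin{proof}
We use induction on $v(P)$, the case of one vertex being trivial. Let $y$ be a leaf with neighbor $p$. Since $|A_y|>\alpha^*(G)$, at most $\alpha^*(G)$ vertices of $A_p$ have no neighbor in $A_y$. Delete them from $A_p$ and embed $P-y$ by induction. Then send $y$ to a neighbor of the image of $p$ in $A_y$.
\end{proof}

\subsection{Proof Overview}

We first embed $T_0$ so that every vertex $z$ of $G$ could take over the role of many vertices $x$ of $T_0$. Moving $x$ to $z$ frees the old position of $x$, so $z$ can be exchanged for any one of linearly many vertices of $G$. To embed a piece $P_i$, we take \emph{exactly} $v(P_i)$ unused vertices and assign one to each vertex of $P_i$. Every vertex of $P_i$ then has a large set of possible positions, and Lemma \ref{lem:list} applies. This needs no spare vertices, so it works for the last piece as well as for the first.

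It remains to attach $P_i$ to the vertex $u$ of $G$ at which its parent lies. For this, one of the vertices we take must be exchangeable for many neighbors of $u$. The following notion identifies such vertices.

\begin{definition}
Two vertices $u,v$ of $G$, possibly equal, are \emph{linked} if $G$ has at least $\eta n^2$ walks of length three from $u$ to $v$.
\end{definition}

This relation is symmetric. We do not know $u$ in advance, but a bounded set of vertices caters for every possible $u$, and we shall reserve one such set for each piece.

\begin{lemma}\label{lem:link}
For every $U\subseteq V(G)$ with $|U|\le\varepsilon n/2$, there is a set $Z\subseteq V(G)\setminus U$ with $|Z|\le4/\varepsilon^2$ such that every vertex of $G$ is linked to a vertex of $Z$.
\end{lemma}

The embedding of $T_0$ comes from the next lemma. It provides two sets of movable vertices. The set $R$ is used only to attach the pieces, and $B$ is used for all other exchanges.

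\begin{lemma}[Absorbing Lemma]\label{lem:absorb}
Let $F$ be a tree of maximum degree at most $\Delta$ with $\varepsilon n/5\le v(F)\le\varepsilon n/4$, and let $W\subseteq V(F)$ with $|W|\le\varepsilon n/20$. There are an embedding $\varphi$ of $F$ and disjoint sets $R,B\subseteq V(F)\setminus W$, with $R\cup B$ independent in $F$, such that for all linked $u,v$, each of $R$ and $B$ contains at least $\gamma n$ vertices $x$ with
\[
\varphi(x)\in N(u)\qquad\text{and}\qquad\varphi(N_F(x))\subseteq N(v).
\]
\end{lemma}

Both lemmas are proved in Section \ref{sec:linked}.

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T\in\mathcal T(n,\Delta)$ and take $T_0,P_1,\dots,P_q$ from Lemma \ref{lem:cut}. Note that $q\le n/K\le\gamma n/2$. Let $T_i$ be the subtree of $T$ induced by the vertices of $T_0,P_1,\dots,P_i$, and let $p_iy_i$ be the edge with $p_i\in V(T_{i-1})$ and $y_i\in V(P_i)$.

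Apply Lemma \ref{lem:absorb} with $F=T_0$ and $W=\{p_1,\dots,p_q\}\cap V(T_0)$ to obtain $\varphi_0$, $R$ and $B$. No $p_i$ lies in $R\cup B$, and this set is independent, so
\begin{equation}\label{eq:nbrs}
N_T(x)\subseteq V(T_0)\setminus(R\cup B)\qquad\text{for all }x\in R\cup B.
\end{equation}
Say that $z\in V(G)$ \emph{fits} $x\in R\cup B$ if $\varphi_0(N_T(x))\subseteq N(z)$. By Lemma \ref{lem:link} every vertex of $G$ is linked to some vertex, so every vertex of $G$ fits at least $\gamma n$ vertices of $B$.

Next we share out the unused vertices among the pieces. Since $v(T_0)+4q/\varepsilon^2\le\varepsilon n/2$, we can apply Lemma \ref{lem:link} $q$ times, each time letting $U$ consist of the image of $\varphi_0$ and the sets already found. This gives $q$ disjoint sets of unused vertices, each of size at most $4/\varepsilon^2\le K$. Enlarge them arbitrarily to a partition $Z_1,\dots,Z_q$ of the unused vertices with $|Z_i|=v(P_i)$. Then every vertex of $G$ is linked to a vertex of each $Z_i$.

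The case $i=q$ of the following claim proves the theorem.

\begin{claim}
For $0\le i\le q$, there is an embedding $\varphi_i$ of $T_i$ with image $\varphi_0(V(T_0))\cup Z_1\cup\dots\cup Z_i$ that agrees with $\varphi_0$ on $V(T_0)\setminus(R\cup B)$ and on all but at most $i$ vertices of $R$.
\end{claim}

The case $i=0$ holds. Suppose that $\varphi=\varphi_{i-1}$ has been found, and let $u=\varphi(p_i)$. Choose a bijection $y\mapsto z_y$ from $V(P_i)$ to $Z_i$ such that $u$ is linked to $z_{y_i}$. Call $x$ a \emph{partner} of $y\in V(P_i)$ if $z_y$ fits $x$ and
\begin{itemize}
\item $x\in B$, when $y\ne y_i$;
\item $x\in R$ and $\varphi(x)\in N(u)$, when $y=y_i$.
\end{itemize}
Each $y\neq y_i$ has at least $\gamma n$ partners. By Lemma \ref{lem:absorb}, and since fewer than $q$ vertices of $R$ have moved, $y_i$ has at least $\gamma n-q\ge\gamma n/2$ partners. By \eqref{eq:const} we have $\gamma n/2\ge v(P_i)\cdot\Delta m$, so we can greedily choose pairwise disjoint sets $X_y$, $y\in V(P_i)$, where $X_y$ consists of $\Delta m$ partners of $y$. Lemma \ref{lem:list} with $A_y=\varphi(X_y)$ gives vertices $x_y\in X_y$ such that $y\mapsto\varphi(x_y)$ is an embedding of $P_i$. Now put
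\[
\varphi_i(y)=\varphi(x_y)\quad\text{and}\quad\varphi_i(x_y)=z_y\qquad\text{for all }y\in V(P_i),
\]
and let $\varphi_i$ agree with $\varphi$ on all other vertices of $T_{i-1}$.

The map $\varphi_i$ is injective, and its image is that of $\varphi$ together with $Z_i$. It preserves the edges of $P_i$ by the choice of the $x_y$. It preserves $p_iy_i$ because $p_i$ stays at $u$ and $\varphi(x_{y_i})\in N(u)$. It preserves the edges at each $x_y$ because $z_y$ fits $x_y$ and, by \eqref{eq:nbrs}, the neighbors of $x_y$ are still where $\varphi_0$ put them. No other edge is affected. Finally, the vertices that moved lie in $R\cup B$, and only one of them lies in $R$. This proves the claim and the theorem.
\end{proof}

\section{Linked pairs and absorption}\label{sec:linked}

\subsection{Proof of Lemma \ref{lem:link}}

\begin{proof}
Start with $Z=\emptyset$, and at each stage let $D$ be the set of vertices of $G$ with no neighbor in $Z$. Every vertex has at least $\varepsilon n/2$ neighbors outside $U$. So as long as $|D|>\varepsilon n/2$, by averaging some vertex outside $U$ has at least $\varepsilon^2n/4$ neighbors in $D$, and we add it to $Z$. After at most $4/\varepsilon^2$ steps we have $|D|\le\varepsilon n/2$.

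Let $u\in V(G)$. There are at least $\varepsilon n\cdot\varepsilon n/2$ walks of length two from $u$ that end outside $D$, and each extends to a walk of length three ending in $Z$. Hence some vertex of $Z$ is the end of at least $\varepsilon^2n^2/(2|Z|)\ge\eta n^2$ walks of length three from $u$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:absorb}}

Following \cite{BHKMPP}, we place some far-apart vertices of $F$ and their neighbors at random, and then connect them. We use Chernoff's inequality in the following form (see \cite[Theorem 2.1]{JLR}): a binomial random variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.

\begin{proof}
Let $t=\lceil4\gamma n/\eta^2\rceil$, so that $t\le5\gamma n/\eta^2=\eta^2n/(40\Delta^7)$. At least half of the vertices of a tree have degree at most two, so $F$ has at least $\varepsilon n/20$ such vertices outside $W$. A ball of radius six in $F$ has fewer than $\Delta^7$ vertices, and $2t\le\varepsilon n/(20\Delta^7)$. We can therefore greedily choose $x_1,\dots,x_{2t}\in V(F)\setminus W$ of degree at most two and at pairwise distance at least seven.

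Choose triples $(a_i,c_i,b_i)\in V(G)^3$, $i\in[2t]$, independently and uniformly at random. Call $i$ \emph{good} if $a_ic_ib_i$ is a path in $G$ that shares no vertex with an earlier triple. Say that $i$ \emph{serves} $(u,v)$ if it is good, $c_i\in N(u)$ and $a_i,b_i\in N(v)$.

\begin{claim}\label{cl:random}
With positive probability, every ordered pair of linked vertices is served by at least $\gamma n$ indices $i\le t$ and by at least $\gamma n$ indices $i>t$.
\end{claim}

To see this, fix linked $u,v$. The number of walks of length three from $u$ to $v$ is $\sum_{c\in N(u)}|N(c)\cap N(v)|$. By the Cauchy--Schwarz inequality, the number of triples $(a,c,b)$ with $c\in N(u)$ and $a,b\in N(c)\cap N(v)$ is
\[
\sum_{c\in N(u)}|N(c)\cap N(v)|^2\ge\frac{(\eta n^2)^2}{n}=\eta^2n^3 .
\]
At most $n^2$ of these have $a=b$, and at most $18tn^2$ meet one of the first $i-1$ triples. Since $19tn^2\le\eta^2n^3/2$, the index $i$ serves $(u,v)$ with probability at least $\eta^2/2$, whatever the earlier triples are. Thus in each half of $[2t]$ the number of indices serving $(u,v)$ stochastically dominates a binomial random variable with mean $t\eta^2/2\ge2\gamma n$. By Chernoff's inequality, the union bound and \eqref{eq:const}, the probability of failure is at most $2n^2e^{-\gamma n/4}\le2n^2e^{-\sqrt n}<1$. This proves the claim.

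Fix triples as in Claim \ref{cl:random}, and let
\[
R=\{x_i: i\le t,\ i\text{ is good}\},\qquad B=\{x_i: i>t,\ i\text{ is good}\}.
\]
For each good $i$, set $\varphi(x_i)=c_i$ and let $\varphi$ map $N_F(x_i)$ injectively into $\{a_i,b_i\}$. This embeds the disjoint stars of $F$ centered at the vertices of $X=R\cup B$. Any extension of $\varphi$ to an embedding of $F$ satisfies the lemma, so it remains to find one.

The set $X$ is nonempty because linked pairs exist. Root $F$ at a vertex of $X$. Every other $x\in X$ has depth at least seven; denote its parent, grandparent and great-grandparent by $x'$, $x''$ and $x'''$. The balls of radius three around the vertices of $X$ are disjoint, so the vertices $x''$ and $x'''$, over all such $x$, are distinct and not yet embedded.

Go through $V(F)$ in order of increasing depth, skipping vertices that are already embedded. Let $y$ be the current vertex and let $p$ be its parent, which is embedded. At all times, every vertex of $G$ has at least $3\varepsilon n/4\ge2m$ unused neighbors.
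\begin{itemize}
\item If $y=x'''$ for some $x\in X$, take disjoint sets of $m$ unused neighbors of $\varphi(p)$ and of $\varphi(x')$, respectively. Some edge joins the two sets. Map $x'''$ to its end in the first set and $x''$ to its end in the second.
\item Otherwise, map $y$ to an unused neighbor of $\varphi(p)$.
\end{itemize}
The edges meeting $X$ were preserved at the outset. The first rule preserves the edges from $x'$, $x''$ and $x'''$ to their parents, and the second rule preserves all remaining edges. Hence $\varphi$ is an embedding of $F$.
\end{proof}

\end{document}
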